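\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
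\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of Poisson--Lie structures\\ on loop groups and gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Lie bialgebra structures on the algebra of smooth loops in a compact semisimple Lie algebra and, more generally, on every gauge algebra with compact semisimple structure group over a closed manifold. Besides trigonometric, elliptic and rational structures, the list contains a fourth family, which has no analytic counterpart.

\smallskip

{\bf Mathematics Subject Classification (2020).} 17B62, 17B38, 22E67, 53D17.

{\bf Key words:} Poisson--Lie groups, loop groups, classical Yang--Baxter equation
\end{abstract}

\section{Introduction}

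Throughout, $M$ is a closed manifold, possibly disconnected, whose components have positive dimension, and $\kk$ is a smooth bundle of compact simple Lie algebras over $M$. Let $L$ be the Lie algebra of smooth sections of $\kk$. Its completed tensor square $L\hot L$ consists of the smooth sections of $\kk\boxtimes\kk$ over $M\times M$. A Lie bialgebra structure on $L$ is a continuous linear map $\delta:L\to L\hot L$ with two properties:

1. $\delta$ is a $1$-cocycle with skew-symmetric values.

2. $\delta$ satisfies the co-Jacobi identity.

The basic example of $L$ is the loop algebra $C^\infty(S^1,\uu)$ of a compact simple Lie algebra $\uu$. The gauge algebra of any principal bundle with compact semisimple structure group is also of this form, because the simple ideals of the fibres form a finite covering of the base. Lie bialgebra structures are the infinitesimal form of Poisson--Lie structures. This is due to V.~Drinfeld \cite{D1}; for groups modelled on nuclear spaces, including smooth loop groups, see \cite{Ra}.

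For the finite dimensional algebra $\uu$ all Lie bialgebra structures are known \cite{LS,CGR}. Up to conjugation, each is a multiple of the standard structure \cite{LW} twisted by an element of $\Lambda^2\ft$, where $\ft$ is a maximal abelian subalgebra. Loop groups also have a standard structure \cite{D1,P}, but the existing classifications are analytic, algebraic or formal. A.~Belavin and V.~Drinfeld \cite{BD} divided the nondegenerate meromorphic $r$-matrices of a complex simple Lie algebra $\g$ into elliptic, trigonometric and rational ones. Structures on $\g[x]$ and $\g[[x]]$ are classified in \cite{MSZ,AMSZ}, and twists of the standard structure on polynomial loop algebras in \cite{AB,AM}. As far as we know, there was no classification for smooth loop groups, even for $SU(2)$.

Here we solve this problem for all algebras $L$ as above. The answer is Theorem \ref{thm:main}, and it is reached in three steps.

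I. Every $\delta$ is given by a solution $R(x,y)$ of the classical Yang--Baxter equation. It has no singularity on components of dimension at least two. On a circle it has at most a simple pole on the diagonal, and the residue is a vector field. Solutions without singularities come from abelian subalgebras of $L$. In particular, the standard structure has no analogue over a connected manifold of dimension at least two (Corollary \ref{cor:high}).

II. If the residue has no zeros, we prove in Proposition \ref{prop:periodic} that $R$ is a multiple of the standard $r$-matrix with a Cartan twist, or of Sklyanin's elliptic $r$-matrix for $\mathfrak{su}(2)$.

III. If the residue has zeros, then $R$ is an abelian twist of Yang's $r$-matrix on each arc between them. Proposition \ref{prop:zeros} and Lemma \ref{lem:Y} say exactly when such pieces fit together. Either there is one double zero and the circle is $\RR P^1$, or all zeros have infinite order and an explicit system of inequalities holds. In the second case the zero set can be any nonempty closed set. So the Belavin--Drinfeld trichotomy acquires a fourth case in the smooth category.

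The proof does not use the classifications quoted above. It relies on compactness of the fibres and on the flow of the canonical derivation of a Lie bialgebra.

\section{Cobrackets and their kernels}

Let $\langle\ ,\ \rangle$ be minus the Killing form on the fibres. We use it to identify $\kk_x\otimes\kk_y$ with $\mathrm{Hom}(\kk_y,\kk_x)$.

\begin{definition}
A \emph{kernel} is a smooth family of linear maps $R(x,y):\kk_y\to\kk_x$, defined for $x\ne y$, with $R(x,y)^T=-R(y,x)$. It is \emph{regular} if it extends smoothly to $M\times M$. Its \emph{columns} are the sections $x\mapsto R(x,y)b$, where $y\in M$, $b\in\kk_y$. It is \emph{admissible} if
$$
\delta_Rf(x,y)=R(x,y)\ad f(y)-\ad f(x)\,R(x,y)
$$
extends smoothly to $M\times M$ for every $f\in L$.
\end{definition}

For distinct points $x,y,z$ and $a\in\kk_x$, $b\in\kk_y$, $c\in\kk_z$ put
\begin{align*}
\CYB(R)={}&\langle a,[R(x,y)b,R(x,z)c]\rangle+\langle b,[R(y,z)c,R(y,x)a]\rangle\\
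&+\langle c,[R(z,x)a,R(z,y)b]\rangle .
\end{align*}
An \emph{$r$-matrix} is an admissible kernel with $\CYB(R)=0$, that is,
\begin{equation}\label{eq:cybe}
[R(x,y)b,R(x,z)c]=R(x,y)[b,R(y,z)c]+R(x,z)[R(z,y)b,c].
\end{equation}

The next two lemmas are smooth versions of facts known for power series \cite{MSZ,AMSZ}. The divisibility argument in several variables is the one used in \cite[Section 3]{MSZ}.

\begin{lemma}\label{lem:kernel}
The map $R\mapsto\delta_R$ is a bijection from $r$-matrices to Lie bialgebra structures on $L$.
\end{lemma}

\begin{proof}
Let $\delta$ be a skew-symmetric cocycle and $x\neq y$. Suppose that $f$ vanishes at $x$ and near $y$. If $g$ is supported close enough to $y$, then $[f,g]=0$, and the cocycle identity gives $\delta f(x,y)\ad g(y)=0$. Thus $\delta f(x,y)=0$. By symmetry and a partition of unity, the same holds whenever $f(x)=0$ and $f(y)=0$.

So $f\mapsto\delta f(x,y)$ is a cocycle of $\kk_x\oplus\kk_y$. By Whitehead's lemma it equals $\delta_Rf(x,y)$ for some $R(x,y)$. This map is unique because the module has no invariants, and uniqueness gives $R(x,y)^T=-R(y,x)$. If sections $e_j$ vanish near $x$ and form an orthonormal frame near $y$, then $R(x,y)=-\sum_j\delta e_j(x,y)\ad e_j(y)$. Hence $R$ is smooth off the diagonal.

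At three distinct points the co-Jacobi expression of $\delta_R$ is computed inside $\kk_x\oplus\kk_y\oplus\kk_z$. By the usual formula for coboundaries \cite[Section 2.1]{CP} it equals, up to sign, the result of the action of $f$ on $\CYB(R)\in\kk_x\otimes\kk_y\otimes\kk_z$. This module has no invariants, and distinct triples are dense in $M^3$. So the co-Jacobi identity is equivalent to $\CYB(R)=0$. Continuity of $\delta_R$ is clear from the next lemma.
\end{proof}

\begin{lemma}\label{lem:pole}
A kernel is admissible if and only if it is regular on each component of dimension at least two and, on each circle, has the local form
\begin{equation}\label{eq:pole}
R(x,y)=\frac{\lambda(y)}{x-y}+Q(x,y)
\end{equation}
with $Q$ smooth and $\lambda$ a smooth scalar function.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $R$ be admissible, and choose local coordinates and a local trivialization. The functions $[R,\ad a]$ are smooth for constant $a$, and only scalars commute with all $\ad a$. So $R$ is the sum of a smooth function and a scalar function $\phi(x,y)$. Taking $f=x_ja$ we find that $\psi_j=(x_j-y_j)\phi$ is smooth. In dimension one this gives \eqref{eq:pole}. In higher dimension $(x_2-y_2)\psi_1=(x_1-y_1)\psi_2$, so $\psi_1$ vanishes for $x_1=y_1$. Then $\phi=\psi_1/(x_1-y_1)$ is smooth.
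\end{proof}

The vector field $\lambda\,d/dx$ does not depend on the choices. We call it the \emph{residue} of $R$.

Let $C\subset M$ be a circle. By a \emph{derivation on $C$} we mean an operator on sections of $\kk|_C$ of the local form $D=\lambda\,d/dx+\ad A(x)$. Let $\varphi_t$ be the flow of $\lambda\,d/dx$. The derivation lifts it to a flow of isomorphisms $g_t(y):\kk_y\to\kk_{\varphi_ty}$, given locally by
$$
\partial_tg_t(y)=-\ad A(\varphi_ty)\,g_t(y),\qquad g_0(y)=1 .
$$
We write $D_x$ and $D_y$ for the action of $D$ on the two variables of a kernel.

Let $\mu:L\hot L\to L$ be the bracket. The operator $\mu\delta$ is Drinfeld's \emph{canonical derivation} of a Lie bialgebra \cite{D2}.

\begin{lemma}\label{lem:can}
Let $R$ be an $r$-matrix. On a circle, $D=\mu\delta_R$ equals $\lambda\,d/dx+\ad A$, where $\langle A(x),a\rangle=\tr(Q(x,x)\ad a)$. Moreover,
\begin{equation}\label{eq:inv}
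R(\varphi_tx,\varphi_ty)=g_t(x)R(x,y)g_t(y)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_R$. By the definition of $D$,
\begin{equation}\label{eq:Dtrace}
\langle Df(x),a\rangle=\tr\bigl(\ad a\circ\delta f(x,x)\bigr).
\end{equation}
Since $\delta f(x,x)=-\lambda\ad f'+[Q(x,x),\ad f]$, the formula for $D$ follows.

Put $X=(1\otimes\delta)\delta f$ and let $\Pi$ be the flip. The cocycle identity gives $\delta Df=2(1-\Pi)(\mu\otimes1)X$. Applying $\mu\otimes 1$ to the co-Jacobi identity gives $2(\mu\otimes1)X=(D\otimes1)\delta f$. Hence $\delta Df=(D_x+D_y)\delta f$. This says that the kernel $(D_x+D_y)R$ has zero coboundary. So it vanishes, which is \eqref{eq:inv}.
\end{proof}

We shall use several times the theorem of Borel and Mostow \cite{BM}: \emph{a semisimple automorphism of a nonzero real or complex semisimple Lie algebra fixes a nonzero vector.} The following consequence is known (see \cite{LS,CGR}); we include the short proof.

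\begin{lemma}\label{lem:finite}
Let $T$ be a skew-symmetric operator on a nonzero compact semisimple Lie algebra. Suppose that for some $c\in\RR$ and all $a,b$
$$
[Ta,Tb]-T([Ta,b]+[a,Tb])=-c^2[a,b].
$$
Then $c=0$ and $\im T$ is an abelian subalgebra.
\end{lemma}

\begin{proof}
The operators $T_\pm=T\pm c$ satisfy $[T_\pm a,T_\pm b]=T_\pm([Ta,b]+[a,Tb])$. If $c\ne0$, both are invertible, and $T_+T_-^{-1}$ is a semisimple automorphism without fixed vectors. So $c=0$. Then $\im T$ is a subalgebra, necessarily reductive, and the inverse of $T|_{\im T}$ is an invertible derivation of it. A nonzero semisimple algebra has no invertible derivations, so $[\im T,\im T]=0$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $R_0$ be an $r$-matrix and $S$ a regular kernel whose columns are killed by $\delta_{R_0}$. Then $R_0+S$ is an $r$-matrix if and only if the columns of $S$ commute with each other.
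\end{lemma}

\begin{proof}
The six mixed terms of $\CYB(R_0+S)$ form three pairs. One pair is $\langle a,\delta_{R_0}f(x,y)b\rangle$ with $f=S(\cdot,z)c$, and the others are obtained by cyclic permutation. So $\CYB(R_0+S)=\CYB(S)$. If the columns commute, each term of $\CYB(S)$ is zero.

Conversely, let $\CYB(S)=0$. By continuity $S$ satisfies \eqref{eq:cybe} at all triples of points. For a finite set $F\subset M$, Lemma \ref{lem:finite} applies to the operator $(S(x,y))_{x,y\in F}$ on $\bigoplus_{x\in F}\kk_x$. It gives $[S(x,y)b,S(x,z)c]=0$ for $x,y,z\in F$.
\end{proof}

\section{Four families of $r$-matrices}\label{sec:ex}

Let $C\subset M$ be a circle, $\uu$ the fibre over one of its points, and $\g=\uu\otimes\mathbb C$. A coordinate $x\in\RR/2\pi\ZZ$ and a connection on $\kk|_C$ identify the sections with functions
\begin{equation}\label{eq:triv}
f:\RR\to\uu,\qquad f(x+2\pi)=\sigma f(x),
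\end{equation}
where $\sigma\in\mathrm{Aut}\,\uu$. In each example we define a kernel $R_C$ on $C$, together with a Lie algebra $N_C$ of sections over $C$ which is visibly killed by $\delta_{R_C}$.

\begin{example}[trigonometric]\label{ex:trig}
Choose a coordinate and a connection for which the fixed algebra $\uu^\sigma$ is abelian. Let
$$
\rho(w)=\tfrac12\cot\tfrac w2\ \text{ on }\g^\sigma,\qquad
\rho(w)=\frac{e^{i(\alpha-1/2)w}}{2\sin(w/2)}\ \text{ on }\ker(\sigma-e^{2\pi i\alpha}),\quad 0<\alpha<1 .
$$
Put $R_C(x,y)=c\rho(x-y)$ with $c\in\RR\setminus\{0\}$, and $N_C=\uu^\sigma$.
\end{example}

\begin{example}[elliptic, see \cite{Sk}]\label{ex:ell}
Let $\uu=\mathfrak{su}(2)$, with a basis satisfying $[e_1,e_2]=e_3$ and its cyclic permutations. Choose a coordinate and a connection with $\sigma=\diag(1,-1,-1)$. Take the Jacobi elliptic functions of any modulus in $(0,1)$, with quarter periods $\mathbf K,\mathbf K'$, and let
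$$
\rho(w)=\frac{\mathbf K}{\pi}\,\diag(\operatorname{cs},\operatorname{ds},\operatorname{ns})\Bigl(\frac{\mathbf Kw}{\pi}\Bigr).
$$
Put $R_C(x,y)=c\rho(x-y)$ with $c\in\RR\setminus\{0\}$, and $N_C=0$.
\end{example}

Now let $D=\lambda\,d/dx+\ad A$ be a derivation on $C$ such that the zero set $Z$ of $\lambda$ is not empty. The components of $C\setminus Z$ will be called \emph{arcs}. Each arc is a free orbit of the flow $\varphi_t$. Define
\begin{equation}\label{eq:Y}
Y_D(\varphi_ty,y)=\frac{g_t(y)}{t}\qquad(y\notin Z,\ t\ne0),
\end{equation}
and $Y_D(x,y)=0$ if $x$ and $y$ do not lie in one arc. In the coordinate and the trivialization given by the flow on an arc, this is Yang's $r$-matrix $1/(u-v)$.

\begin{example}[rational]\label{ex:rat}
Choose a diffeomorphism $u:C\to\RR P^1$ and a trivialization of $\kk|_C$, and let $D=d/du$. Put $R_C=Y_D=1/(u(x)-u(y))$ and $N_C=\ker D=\uu$. We call such a derivation \emph{projective}.
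\end{example}

\begin{example}[exotic]\label{ex:exo}
We call $D$ \emph{tame} if $Z\neq\emptyset$ and for all $k\ge0$ and $0<\varepsilon<1$ there is a constant $c_{k,\varepsilon}$ with
\begin{equation}\label{eq:tame}
|\lambda^{(k)}|+|A^{(k)}|\le c_{k,\varepsilon}|\lambda|^{1-\varepsilon}.
\end{equation}
Here $\lambda$ and $A$ are computed in a description \eqref{eq:triv}. By the Leibniz rule the condition does not depend on its choice. For tame $D$ put $R_C=Y_D$ and $N_C=\ker D$. The case $D=0$, $R_C=0$ is allowed.
\end{example}

\begin{remark}
Every nonempty closed set $Z\subset C$ occurs in Example \ref{ex:exo}. Let $\Delta$ be the regularized distance to $Z$ \cite[Chapter VI]{St}. It is comparable to $\dist(\cdot,Z)$, and $|\Delta^{(k)}|\le c_k\Delta^{1-k}$ off $Z$. Put $\lambda=e^{-1/\Delta}$ off $Z$ and $\lambda=0$ on $Z$. Then $D=\lambda\nabla_{d/dx}$ is tame for every connection $\nabla$. Scalar inequalities like \eqref{eq:tame} are familiar from the study of smooth powers of flat functions, see \cite{KS}.
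\end{remark}

On a component $C$ of dimension at least two we put $R_C=0$ and let $N_C$ be the algebra of all sections over $C$. Each $R_C$ is extended by zero outside $C\times C$.

\begin{theorem}\label{thm:main}
The Lie bialgebra structures on $L$ are exactly the maps $\delta_R$ with
$$
R=\sum_C R_C+S .
$$
Here $C$ runs over the components of $M$; on each circle the pair $(R_C,N_C)$ is taken from Examples \ref{ex:trig}--\ref{ex:exo}; and $S$ is a regular kernel whose columns lie in $\bigoplus_CN_C$ and commute with each other.
\end{theorem}

\section{Classification for a residue without zeros}

Fix a circle $C$ and a description \eqref{eq:triv}. Let $\rho(x-y)$ be an admissible kernel on $C$ with $\lambda=1$. The operator
$$
\cR f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_C\rho(x-y)f(y)\,dy
$$
acts continuously on smooth sections. It is skew-symmetric for the form $(f,g)=\int_C\langle f,g\rangle\,dx$. The following lemma is a form of the Poincar\'e--Bertrand formula; identity \eqref{eq:mcybe} is the modified Yang--Baxter equation of \cite{STS}.

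\begin{lemma}\label{lem:cotlar}
The kernel $\rho(x-y)$ is an $r$-matrix on $C$ if and only if
\begin{equation}\label{eq:mcybe}
[\cR g,\cR h]-\cR([\cR g,h]+[g,\cR h])=[g,h]\quad\text{for all }g,h .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\langle f(x),[\rho(x-y)g(y),\rho(x-z)h(z)]\rangle$. Its integral over the set $|x-y|,|x-z|>\varepsilon$ tends to $\pi^2(f,[\cR g,\cR h])$ as $\varepsilon\to0$. On the part of this set where $|y-z|\le\varepsilon$, substitute $y=x-\varepsilon s$, $z=x-\varepsilon t$. By dominated convergence the integral over this part tends to $(f,[g,h])$ times
$$
\iint_{|s|,|t|>1,\ |s-t|\le1}\frac{ds\,dt}{st}=4\int_1^\infty\log\Bigl(1+\frac1s\Bigr)\frac{ds}{s}=\frac{\pi^2}{3}.
$$
Now add the cyclic permutations. The integral of $\CYB$, evaluated on $f(x)$, $g(y)$, $h(z)$ over the set where all three distances exceed $\varepsilon$, tends to
$$
\pi^2\bigl(f,\ [\cR g,\cR h]-\cR([\cR g,h]+[g,\cR h])-[g,h]\bigr).
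$$
This gives one implication. For the other take $f,g,h$ with disjoint supports.
\end{proof}

For $\nu\in\RR$ let $\cL_\nu=e^{i\nu x}\ker(\sigma-e^{2\pi i\nu})$. The graded Lie algebra $\cL=\bigoplus_\nu\cL_\nu$ is dense in the complex sections. It has the Hermitian form $(f|g)=(f,\bar g)$, for which $(\ad f)^*=-\ad\bar f$. The Hermitian operator $H=i\cR$ acts on $\cL_\nu$ as
$$
\frac i\pi\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\rho(w)e^{-i\nu w}dw .
$$
Since $\rho(w)-1/w$ is smooth on $[-\pi,\pi]$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:limit}
H|_{\cL_\nu}\to\pm1\qquad(\nu\to\pm\infty).
\end{equation}
Let $E(m)\subset\cL$ be the eigenspace of $H$ for the eigenvalue $m\in\RR$. It is graded, and $\overline{E(m)}=E(-m)$. Equation \eqref{eq:mcybe} is equivalent to
\begin{equation}\label{eq:eigen}
(m+n)H[f,g]=(1+mn)[f,g]\qquad(f\in E(m),\ g\in E(n)).
\end{equation}
As in \cite{BD} we pass to the Cayley transform $\theta(m)=(m-1)/(m+1)$, which never equals $1$. For $m,n\ne\pm1$, equation \eqref{eq:eigen} says that $[f,g]$ is zero or lies in some $E(l)$ with $\theta(l)=\theta(m)\theta(n)$.

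\begin{lemma}\label{lem:models}
The kernels of Examples \ref{ex:trig} and \ref{ex:ell} are $r$-matrices.
\end{lemma}

\begin{proof}
They are admissible by Lemma \ref{lem:pole}. In Example \ref{ex:trig} we have $H=\sgn\nu$ on $\cL_\nu$, and \eqref{eq:eigen} holds because $\cL_0$ is abelian.

In Example \ref{ex:ell} put $s=\pi\mathbf K'/\mathbf K$. The Fourier series of $\operatorname{cs},\operatorname{ds},\operatorname{ns}$ \cite[\S22.61]{WW} show that the eigenvalues of $H$ on $e^{i\nu x}e_1$, $e^{i\nu x}e_2$, $e^{i\nu x}e_3$ are
\begin{equation}\label{eq:ell}
\tanh s\nu\ \ (\nu\in\ZZ),\qquad \tanh s\nu\ \ (\nu\in\ZZ+\tfrac12),\qquad \coth s\nu\ \ (\nu\in\ZZ+\tfrac12).
\end{equation}
The values of $\theta$ are $-e^{-2s\nu}$, $-e^{-2s\nu}$, $e^{-2s\nu}$. They multiply under the bracket, so \eqref{eq:eigen} holds.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $R$ be an $r$-matrix on $M$ whose residue has no zeros on $C$. There is a pair $(R_C,N_C)$ from Example \ref{ex:trig} or \ref{ex:ell} such that $R-R_C$ is regular on $C\times C$ and the restrictions to $C$ of all its columns lie in $N_C$.
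\end{proposition}

The rest of the section proves this. After rescaling $R$ we can choose the coordinate $x\in\RR/2\pi\ZZ$ so that $\lambda=1$. The canonical derivation is then a connection, and we use it in \eqref{eq:triv}. Thus $D=d/dx$, and $R(x,y)=\rho(x-y)$ on $C$ by \eqref{eq:inv}. Put
$$
\fn=E(1),\qquad\bar\fn=E(-1),\qquad\fm=\bigoplus_{m\ne\pm1}E(m).
$$
By \eqref{eq:eigen} these are subalgebras, and $\fm$ normalizes $\fn$ and $\bar\fn$. If $f=e^{i\nu x}a\in E(m)$ and $m\ne\pm1$, then \eqref{eq:eigen} gives $[a,\bar a]=0$. So $\ad a$ is a normal operator on $\g$. In particular
\begin{equation}\label{eq:normal}
|[a,b]|=|[\bar a,b]|\quad(b\in\g),\qquad\ker(\ad a)^k=\ker\ad a\quad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:simple}
The only nonzero graded ideal of $\cL$ is $\cL$.
\end{lemma}

\begin{proof}
Evaluation at $x=0$ maps $\cL$ onto $\g$ and is injective on each $\cL_\nu$. So it maps a nonzero graded ideal $J$, and then also $[J,\cL]$, onto $\g$. The space $[J,\cL]$ is graded and stable under multiplication by $e^{\pm ix}$. Hence it is all of $\cL$.
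\end{proof}

\begin{lemma}\label{lem:m}
If $\fn\ne0$, then $\fm$ is an abelian subalgebra of $\cL_0$.
\end{lemma}

\begin{proof}
Let $f\in E(m)\cap\cL_\nu$ with $m\ne\pm1$ and $\nu<0$. By \eqref{eq:limit} the degrees occurring in $\fn$ are bounded below, so $\ad f$ is locally nilpotent on $\fn$. By \eqref{eq:normal}, $[f,\fn]=[\bar f,\fn]=0$. Thus $f$ commutes with $\fn+\bar\fn$. This space generates a graded ideal, that is, all of $\cL$. So $f=0$. Together with conjugation this proves $\fm\subset\cL_0$.

Now $\fm$ is finite dimensional. If $f\in E(m)$ and $m\ne0,\pm1$, then $|\theta(m)|\ne1$. So $\ad f$ is nilpotent on $\fm$, and $[f,\fm]=0$ by \eqref{eq:normal}. Finally $[E(0),E(0)]=0$ by \eqref{eq:eigen}.
\end{proof}

\begin{lemma}\label{lem:trig}
If $\fn\ne0$, then $H=\sgn\nu$ on $\cL_\nu$ for $\nu\neq0$, and $\cL_0=\g^\sigma$ is abelian. Moreover, $\fp=\bigoplus_{\nu>0}\cL_\nu$ equals $[\cL_0,\fp]+[\fp,\fp]$.
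\end{lemma}

\begin{proof}
We compute one trace in two ways, in the spirit of Kostant's formula for the Laplacian \cite{Ko}. Let $f\in\fn\cap\cL_\nu$ and $F=\ad f$. The operator $[\cR,F]$ has the smooth kernel $\pi^{-1}\delta_Rf$. By \eqref{eq:Dtrace},
$$
\Tr(\ad\bar f\circ[\cR,F])=\pi^{-1}(Df|f),\qquad\text{so}\qquad\Tr(F^*[H,F])=\pi^{-1}\nu\|f\|^2 .
$$
Next, take an orthonormal basis of $\cL$ consisting of homogeneous eigenvectors $g$ of $H$, with eigenvalues $m_g$. All sums below run over this basis. The trace is the sum of the numbers $((H-m_g)Fg\,|\,Fg)$. Such a number is $0$ for $g\in\fn$, and is $(1-m_g)\|Fg\|^2$ for $g\in\fm$. For $g\in\bar\fn$ it is
$$
2\|(Fg)_\fn\|^2+\sum_{h\in\fm}(1+m_h)\,|(g|F^*h)|^2,
$$
where the subscript denotes the component in $\fn$. For a basis vector $h\in\fm$ we have $F^*h\in\bar\fn$, and $\|F^*h\|=\|Fh\|$ by \eqref{eq:normal}. Adding up,
\begin{equation}\label{eq:kostant}
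\frac{\nu}{2\pi}\|f\|^2=\sum_{h\in\fm}\|[f,h]\|^2+\sum_{g\in\bar\fn}\|[f,g]_\fn\|^2 .
\end{equation}
So $\fn$ has no negative degrees and $\bar\fn$ has no positive ones. With Lemma \ref{lem:m} this proves the first claim.

Let $\fn_0=\fn\cap\cL_0$. By \eqref{eq:kostant}, $[\fn_0,\fm]=0$ and $[\fn_0,\bar\fn_0]$ has no component in $\fn$. By conjugation it has none in $\bar\fn$, and by invariance of the form it has none in $\fm$. So $[\fn_0,\bar\fn_0]=0$. A subspace of $\g$ which commutes with its conjugate is abelian, since
\begin{equation}\label{eq:comm}
|[a,b]|^2=-\langle[\bar a,[a,b]],\bar b\rangle .
\end{equation}
Hence $\fn_0$ is abelian, and so is $\cL_0=\bar\fn_0+\fm+\fn_0$.

Finally, let $f\in\cL_\nu$, $\nu>0$, be orthogonal to $[\cL_0,\fp]+[\fp,\fp]$. This space contains $[\fm,\fn]+[\fn,\fn]$. By invariance of the form the right side of \eqref{eq:kostant} vanishes, so $f=0$.
\end{proof}

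\begin{lemma}\label{lem:elliptic}
If $\fn=0$, then $\uu$, $\sigma$ and $\rho$ are as in Example \ref{ex:ell}.
\end{lemma}

\begin{proof}
Now $\Theta=\theta(H)$ is a graded automorphism of $\cL$ with real eigenvalues, none of which is $1$. Let $z$ be multiplication by $e^{ix}$. The operator $\Theta z\Theta^{-1}z^{-1}$ preserves degrees and commutes with $\ad\cL$. Its eigenspaces are graded ideals, so it is a scalar $q$. As a ratio of eigenvalues of $\Theta$, the number $q$ is real and nonzero, and $|q|<1$ by \eqref{eq:limit}. Write $q=e^{-2s+i\pi j}$ with $s>0$ and $j\in\{0,1\}$.

The automorphism of $\cL$ which equals $e^{(2s-i\pi j)\nu}\Theta$ on $\cL_\nu$ commutes with $z$. So it has the form $e^{i\nu x}a\mapsto e^{i\nu x}Ba$, where $B$ is a semisimple automorphism of $\g$ commuting with $\sigma$. The automorphisms $B$ and $\sigma$ have no common fixed vector, because $\Theta$ has no fixed vector in $\cL_0$.

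Let $e^{i\nu x}a$ be an eigenvector of $\Theta$, and $Ba=\beta a$. If $|\beta|\ne1$, then $\ad a$ is nilpotent, which contradicts \eqref{eq:normal}. Since the eigenvalues of $\Theta$ are real, $\beta=\pm e^{-i\pi j\nu}$. Thus $B^2=\sigma^{-j}$. If $j=1$, then $B$ has no fixed vector, contrary to the Borel--Mostow theorem. So $j=0$ and $B^2=1$. Conjugation inverts the eigenvalues of $\Theta$ and hence keeps their signs. Therefore $B$ preserves $\uu$.

Let $\uu=\uu_+\oplus\uu_-$ be the decomposition into eigenspaces of $B$. As $\sigma$ has no fixed vector in the semisimple algebra $[\uu_+,\uu_+]$, the algebra $\uu_+$ is abelian. For any $\uu_+$-submodule $V\subset\uu_-$, the space $V+[V,V]$ is an ideal of $\uu$, since $V$ commutes with its orthogonal complement in $\uu_-$. So $\uu_-$ is irreducible and $\uu_+=[\uu_-,\uu_-]$. It follows that $\dim\uu_-=2$ and $\uu=\mathfrak{su}(2)$.

The rotation $\sigma$ acts as $-1$ on the line $\uu_+$. In a suitable basis $\sigma=\diag(1,-1,-1)$ and $B=\diag(-1,-1,1)$. Then $H$ is given by \eqref{eq:ell}. Every $s>0$ comes from a modulus in $(0,1)$, and $H$ determines $\rho$.
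\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
If $\fn\ne0$, let $R_C$ be the kernel of Example \ref{ex:trig} with $c=1$. By Lemma \ref{lem:trig}, $R-R_C$ is on $C\times C$ a constant element of $\Lambda^2\uu^\sigma$. If $\fn=0$, let $R_C$ be the restriction of $R$ to $C$. It remains to examine the columns $R(\cdot,x)b$ with $x\notin C$.

Put $\psi f=\pi^{-1}\int_CR(x,y)f(y)\,dy\in\kk_x$ and extend $\psi$ complex linearly. Integrating \eqref{eq:cybe} in $y$ and $z$ gives
\begin{equation}\label{eq:psi}
[\psi f,\psi g]=\psi([\cR f,g]+[f,\cR g]).
\end{equation}
Let $\fn\ne0$. By \eqref{eq:psi} the space $\psi(\fp)$ commutes with its conjugate. It is therefore abelian by \eqref{eq:comm}, and \eqref{eq:psi} gives $\psi[\fp,\fp]=0$. Let $f\in\fp$ be a weight vector, so that $[h,f]=i\alpha(h)f$ for $h\in\uu^\sigma$, with $\alpha$ real. Then $[\psi h,\psi f]=(\alpha(h)+i\alpha(\cR h))\psi f$. The eigenvalues of $\ad\psi h$ are imaginary, so $\psi f=0$ if $\alpha\ne0$. By Lemma \ref{lem:trig}, $\psi(\fp)=0$. Thus on $C$ the columns are orthogonal to all $\cL_\nu$ with $\nu\ne0$, and they lie in $\uu^\sigma$.

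Let $\fn=0$. For $\nu\in\ZZ+\frac12$ and $f_k=e^{i\nu x}e_k$, formulas \eqref{eq:psi} and \eqref{eq:ell} give
$$
[\psi e_1,\psi f_2]=-i\tanh(s\nu)\,\psi f_3,\qquad[\psi e_1,\psi f_3]=i\coth(s\nu)\,\psi f_2 .
$$
So $(\ad\psi e_1)^2$ fixes $\psi f_2$ and $\psi f_3$, and both vanish. Each $e^{inx}e_1$ is a bracket of two such elements, and $\tanh s\nu+\coth s\nu'$ is never zero. By \eqref{eq:psi}, $\psi=0$.
\end{proof}

\section{Classification for a residue with zeros}

Let $D$ be a derivation on $C$ with $Z\neq\emptyset$. We work on the line $\RR$ in a description \eqref{eq:triv}, so that each derivative of $\lambda$ and $A$ is bounded. Let $O\subset\RR^2$ be the open set of pairs $(x,y)$ such that $\lambda$ has no zeros on the closed segment between $x$ and $y$. Note that $|x-y|<2\pi$ on $O$. For $(x,y)\in O$ we have $x=\varphi_ty$ with $t=\int_y^xds/\lambda(s)$, and we put
$$
\tau(x,y)=g_t(y),\qquad\Lambda(x,y)=\frac{x-y}{t}=\Bigl(\int_0^1\frac{ds}{\lambda(y+s(x-y))}\Bigr)^{-1}.
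$$
Thus $\Lambda$ is the harmonic mean of $\lambda$ on the segment. The maps $\tau$ are orthogonal, and
\begin{equation}\label{eq:tau}
\partial_x\tau=-\ad(A/\lambda)(x)\,\tau,\qquad\partial_y\tau=\tau\,\ad(A/\lambda)(y).
\end{equation}
For operators we use the Hilbert--Schmidt norm, scaled so that $|\tau|=1$. The sign $\lesssim$ denotes an inequality up to a constant which does not depend on the points.

\begin{lemma}\label{lem:Y}
If $D$ is projective or tame, then $Y_D$ is an $r$-matrix with residue $\lambda\,d/dx$.
\end{lemma}

\begin{proof}
Skew-symmetry is clear. For three points of one arc, \eqref{eq:cybe} is the identity
$$
\frac1{(u-v)(u-w)}=\frac1{(u-v)(v-w)}+\frac1{(u-w)(w-v)}.
$$
For other triples each term of \eqref{eq:cybe} is zero. So only the smoothness of $Y_D$ and the form \eqref{eq:pole} need proof. In the projective case, $Y_D=xy/(x-y)$ in the coordinate $x=-1/u$, and both are clear.

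Let $D$ be tame. Put $\Phi=\Lambda\tau$ on $O$ and $\Phi=0$ elsewhere. Then $\Phi(x,x)=\lambda(x)$, and $Y_D$ is the locally finite sum $\sum_n\sigma^{-n}\Phi(x+2\pi n,y)/(x+2\pi n-y)$. It suffices to show that $\Phi$ is smooth on $\RR^2$.

Let $\omega(x,y)$ be the minimum of $|\lambda|$ on the segment between $x$ and $y$. By \eqref{eq:tame}, for all $k$ and all $\varepsilon>0$ we have, off $Z$,
$$
|(1/\lambda)^{(k)}|\lesssim|\lambda|^{-1-\varepsilon},\qquad|(A/\lambda)^{(k)}|\lesssim|\lambda|^{-\varepsilon}.
$$
Differentiation under the integral gives $|\partial^\alpha(1/\Lambda)|\lesssim\omega^{-\varepsilon}/|\Lambda|$ on $O$. Since $\varepsilon$ is arbitrary, this and \eqref{eq:tau} yield
$$
|\partial^\alpha\Lambda|\lesssim\omega^{-\varepsilon}|\Lambda|,\qquad|\partial^\alpha\tau|\lesssim\omega^{-\varepsilon}.
$$
By \eqref{eq:tame} the function $|\lambda|^\varepsilon$ is Lipschitz. So $|\lambda|\le2\omega$ within distance $c\,\omega^\varepsilon$ of the point where the minimum is attained, for some constant $c>0$. This part of the segment has relative length at least a constant times $\omega^\varepsilon$. Hence $|\Lambda|\lesssim\omega^{1-\varepsilon}$, and $|\partial^\alpha\Phi|\lesssim\omega^{1/2}$ on $O$ for every $\alpha$.

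The function $\omega^{1/4}$ is Lipschitz and vanishes off $O$. So $|\partial^\alpha\Phi|\lesssim\dist(\cdot,\RR^2\setminus O)^2$. Each $\partial^\alpha\Phi$, extended by zero, therefore has zero differential at the points outside $O$. Thus $\Phi$ is smooth.
\end{proof}

\begin{proposition}\label{prop:zeros}
Let $R$ be an $r$-matrix on $M$ whose residue has a zero on $C$. Then its canonical derivation $D$ on $C$ is projective or tame. The kernel $R-Y_D$ is regular on $C\times C$, and the restrictions to $C$ of all its columns lie in $\ker D$.
\end{proposition}

Until the end of the section, $R$ and $D$ are as in this proposition.

\begin{lemma}\label{lem:cone}
The functions $\lambda'$ and $A$ vanish on $Z$. On each arc, in the coordinate and the trivialization given by the flow,
$$
R(u,v)=\frac1{u-v}+T,
$$
where $T$ is a constant skew-symmetric operator with abelian image.
\end{lemma}

\begin{proof}
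Let $x_0$ be an end of an arc $I$, and $\kappa=\lambda'(x_0)$. Skew-symmetry of \eqref{eq:pole} shows that $T_0=Q(x_0,x_0)-\kappa/2$ is skew-symmetric. We have $\varphi_wy-y=\lambda(y)\int_0^w\varphi_t'(y)\,dt$ and $\varphi_t'(x_0)=e^{\kappa t}$. So for fixed $w\ne0$, as $y\to x_0$ in $I$,
\begin{equation}\label{eq:cone}
R(\varphi_wy,y)\to\eta(w)+T_0,\qquad\eta(w)=\frac\kappa2\coth\frac{\kappa w}2,
\end{equation}
where $\eta(w)=1/w$ if $\kappa=0$. Pass to the limit in \eqref{eq:cybe} at the points $\varphi_{u+v}y$, $\varphi_vy$, $y$. The terms linear in $T_0$ cancel, and $\eta(u)\eta(v)-\eta(u+v)(\eta(u)+\eta(v))=-\kappa^2/4$. We obtain
$$
[T_0a,T_0b]-T_0([T_0a,b]+[a,T_0b])=-\tfrac14\kappa^2[a,b].
$$
By Lemma \ref{lem:finite}, $\kappa=0$ and $\im T_0$ is abelian. Then $\tr(T_0\ad a)=0$ for all $a$, that is, $A(x_0)=0$. Ends of arcs are dense in the boundary of $Z$. Near an interior point $x$ of $Z$ the kernel is regular, and the same argument applies to $R(x,x)$. This proves the first statement.

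For $y\in I$ put $T(w,y)=g_w(y)^{-1}R(\varphi_wy,y)-1/w$. By \eqref{eq:inv},
$$
T(w,\varphi_ty)=g_t(y)\,T(w,y)\,g_t(y)^{-1}.
$$
Let $t$ tend to infinity in the direction in which $\varphi_ty\to x_0$. Since $g_w(x_0)=1$, the left side tends to $T_0$ by \eqref{eq:cone}. The group $\mathrm{Aut}\,\uu$ is compact, so $g_t(y)$ tends to some $\gamma$ along a sequence. Hence $T(w,y)=\gamma^{-1}T_0\gamma$ for all $w\neq0$, and the second statement follows.
\end{proof}

\begin{lemma}\label{lem:off}
If $I$ is an arc and $x\in M\setminus I$, then $D_yR(x,y)=0$ for $y\in I$.
\end{lemma}

\begin{proof}
Use the flow to identify $I$ with $\RR$ and to trivialize $\kk|_I$. Then $R(x,\cdot)$ becomes a function $G:\RR\to\mathrm{Hom}(\uu,\kk_x)$, and we must show that it is constant. It is bounded, because either $x\notin\bar I$ or $\lambda(x)=0$. By \eqref{eq:cybe} and Lemma \ref{lem:cone},
\begin{equation}\label{eq:G}
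[G(u)a,G(v)b]=\frac{G(u)-G(v)}{u-v}[a,b]+G(u)[a,Tb]+G(v)[Ta,b].
\end{equation}
Choose a maximal abelian subalgebra $\ft\supset\im T$ of $\uu$, a root vector $e\in\g$, and $h\in\ft$ with $[h,e]=ie$. Then $Te=0$ and $[Th,e]=ice$ for some $c\in\RR$. Put $\xi(u)=G(u)e$. For $a=h$ and $b=e$, equation \eqref{eq:G} reads
$$
\xi(u)=\bigl(1+(u-v)B(u)\bigr)\xi(v),\qquad B(u)=-i\ad(G(u)h)-c .
$$
The operator $B(u)$ is Hermitian, and $\xi(u)$ lies in the image of $1+tB(u)$ for every real $t$. Hence $\xi(u)$ is orthogonal to all eigenvectors of $B(u)$ with nonzero eigenvalue, and $B(u)\xi(u)=0$. Letting $v\to u$ we get $\xi'(u)=B(u)\xi(u)=0$.

For $a=e$ and $b=\bar e$, equation \eqref{eq:G} now shows that $G(u)[e,\bar e]$ is an affine function of $u$. Being bounded, it is constant. The vectors $e$ and $[e,\bar e]$ span $\g$.
\end{proof}

Put $P=D_yR$ on $C\times C$. For $y\notin Z$ the last two lemmas give
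\begin{equation}\label{eq:P}
P(\varphi_ty,y)=\frac{g_t(y)}{t^2},\qquad P(x,y)=0\ \text{ if $x$ is not in the arc of $y$}.
\end{equation}
The function $P$ is smooth off the diagonal. By \eqref{eq:pole}, $\Psi=(x-y)^2P$ is smooth on the strip $|x-y|\le1$, and each of its derivatives is bounded there. On the part of the strip lying in $O$,
\begin{equation}\label{eq:Psi}
\Psi=\Lambda^2\tau,\qquad|\Psi|=\Lambda^2 .
\end{equation}

For formal $r$-matrices, a nonzero residue vanishes to order at most two by \cite{MSZ}; see also \cite{AMSZ}. In our case this bound can be read off from \eqref{eq:Psi}, together with a global consequence.

\begin{lemma}\label{lem:proj}
If $\lambda$ has a zero of finite order, then $D$ is projective.
\end{lemma}

\begin{proof}
Let $\lambda=cx^n+O(x^{n+1})$ near $0$, with $c\ne0$. By Lemma \ref{lem:cone}, $n\ge2$. For distinct $x,y>0$, as $\varepsilon\to0^+$,
$$
\varepsilon^{-4n}|\Psi(\varepsilon x,\varepsilon y)|^2\to\Bigl(\frac{c(n-1)(xy)^{n-1}(x-y)}{x^{n-1}-y^{n-1}}\Bigr)^4 .
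$$
Since $|\Psi|^2$ is smooth, Taylor's formula shows that the limit is a polynomial. This forces $n=2$.

Let $I$ be the arc to the right of $0$ and fix $y\in I$. For $x\in I$ define $u(x)$ by $x=\varphi_{u(x)}y$. As $x\to0^+$ we have $xu(x)\to-1/c$, so $|P(x,y)|\sim c^2x^2$. Therefore $P(x,y)/x^2$ is smooth and nonzero near $x=0$. By \eqref{eq:P} the small negative $x$ also lie in $I$. Thus $I=C\setminus\{0\}$.

Now $(xu(x))^{-2}=|P(x,y)/x^2|$ is smooth and positive near $0$, and $xu(x)\to-1/c$ from both sides. So $xu(x)$ is smooth and nonzero, and $u$ extends to a diffeomorphism $C\to\RR P^1$. The maps $g_{u(x)}(y)=u(x)^2P(x,y)$ extend smoothly across $0$. They give a trivialization of $\kk|_C$ in which $D=d/du$.
\end{proof}

\begin{lemma}\label{lem:flat}
If all zeros of $\lambda$ have infinite order, then $D$ is tame.
\end{lemma}

\begin{proof}
We use a standard consequence of Taylor's formula and of the equivalence of norms on polynomials of degree less than $n$. Let $J$ be an interval or a square of side $2\ell$, and $J'\subset J$ one of side at least $\ell/2$. If the derivatives of order $n$ of a function $F$ are bounded by a fixed constant, then
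\begin{equation}\label{eq:interp}
\ell^{|\alpha|}\sup_J|\partial^\alpha F|\lesssim\sup_{J'}|F|+\ell^n\qquad(|\alpha|<n).
\end{equation}

Fix $n\ge2$; the constants below may depend on it. By the hypothesis, $|\lambda(y)|\lesssim\dist(y,Z)^n$. So there is $c>0$ such that for every $y\notin Z$ the number $\ell=c|\lambda(y)|^{1/n}$ is smaller than $\dist(y,Z)$ and than $1/2$. Put
$$
J=[y-\ell,y+\ell],\qquad m=\max_J|\lambda|,\qquad p=m/|\lambda(y)|\ge1 .
$$

We first show that $p$ is bounded. Since $\ell^n\lesssim m$, inequality \eqref{eq:interp} gives $|\lambda'|\lesssim m/\ell$ on $J$. Hence $|\lambda(s)|\lesssim|\lambda(y)|+m|s-y|/\ell$ on $J$, and
$$
\frac\ell m\log(1+p)\lesssim\int_{y-\ell/2}^{y+\ell/2}\frac{ds}{|\lambda(s)|}.
$$
So $|\Lambda|\lesssim m/\log(1+p)$ on the square $[y+\ell/2,y+\ell]\times[y-\ell,y-\ell/2]$. On the diagonal of $J\times J$ the function $|\Psi|=\lambda^2$ takes the value $m^2$. Apply \eqref{eq:interp} to $\Psi$ on $J\times J$, with $2n$ in place of $n$:
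$$
m^2\lesssim\frac{m^2}{\log^2(1+p)}+\lambda(y)^2 .
$$
After division by $m^2$ the right side tends to zero as $p\to\infty$. Thus $m\lesssim|\lambda(y)|$.

Now \eqref{eq:interp} gives $|\lambda^{(k)}(y)|\lesssim\ell^{-k}|\lambda(y)|$ for $k<n$. Also $|\Psi|\le m^2\lesssim\lambda(y)^2$ on $J\times J$. By \eqref{eq:interp}, again with $2n$, the function $F(s)=\Psi(y+\ell s,y)/\lambda(y)^2$ has derivatives of order less than $n$ at $s=0$ bounded independently of $y$. Since $F(0)=1$, the same is true of $\tau(y+\ell s,y)=F(s)/|F(s)|$. By \eqref{eq:tau}, $|(A/\lambda)^{(k)}(y)|\lesssim\ell^{-k-1}$ for $k+1<n$. The Leibniz rule then gives
$$
|\lambda^{(k)}(y)|+|A^{(k)}(y)|\lesssim|\lambda(y)|^{1-(k+1)/n}\qquad(k+1<n).
$$
As $n$ is arbitrary, \eqref{eq:tame} holds off $Z$. It holds on the boundary of $Z$ by continuity, and in the interior of $Z$ by Lemma \ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
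By Lemmas \ref{lem:proj} and \ref{lem:flat}, $D$ is projective or tame. By Lemma \ref{lem:Y} the kernels $R$ and $Y_D$ have the same residue on $C$, so $R-Y_D$ is regular on $C\times C$. For $y\in C\setminus Z$ and all $x\in M$ we have $D_y(R-Y_D)=0$ by Lemmas \ref{lem:cone} and \ref{lem:off}. For $y\in Z$ this holds because $\lambda$ and $A$ vanish there. Skew-symmetry turns it into the statement on columns.
\end{proof}

\section{All Lie bialgebra structures on loop and gauge algebras}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any choice of the kernels $R_C$, the sum $R_0=\sum_CR_C$ is an $r$-matrix. This follows from Lemmas \ref{lem:models} and \ref{lem:Y}, because each term of $\CYB(R_0)$ vanishes unless the three points lie in one component. The map $\delta_{R_0}$ kills $N=\bigoplus_CN_C$. By Lemma \ref{lem:twist}, all kernels listed in the theorem are $r$-matrices.

Conversely, a Lie bialgebra structure equals $\delta_R$ for an $r$-matrix $R$ by Lemma \ref{lem:kernel}. On each circle choose $(R_C,N_C)$ by Proposition \ref{prop:periodic} or \ref{prop:zeros}. By these propositions and Lemma \ref{lem:pole}, the kernel $S=R-R_0$ is regular and its columns lie in $N$. They commute by Lemma \ref{lem:twist}.
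\end{proof}

\begin{corollary}\label{cor:high}
If $M$ is connected and $\dim M\ge2$, then every Lie bialgebra structure on $L$ is the coboundary of a skew-symmetric element of $L\hot L$ whose columns span an abelian subalgebra.
\end{corollary}

For loop algebras the theorem takes the following form. Fix a maximal abelian subalgebra $\ft\subset\uu$ and a system of positive roots. Let $\mathcal J$ act as $0$ on $\ft$, as $-i$ on the positive root spaces and as $i$ on the negative ones. This is the standard $r$-matrix of $\uu$.

\begin{corollary}\label{cor:loop}
Up to a nonzero factor, a diffeomorphism of $S^1$ and a gauge transformation $S^1\to\mathrm{Aut}\,\uu$, the Lie bialgebra structures on $C^\infty(S^1,\uu)$ are given by the following kernels:
\begin{enumerate}[(i)]
\item $\cot\frac{x-y}2+\mathcal J+T$ on $\RR/2\pi\ZZ$, where $T\in\Lambda^2\ft$;
\item the elliptic kernels of Example \ref{ex:ell}, if $\uu=\mathfrak{su}(2)$;
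\item $\frac1{u-v}+T$ on $\RR P^1$, where $T\in\Lambda^2\ft$;
\item $Y_D+S$, where $D$ is tame and $S$ is a regular kernel with commuting columns killed by $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider Example \ref{ex:trig}. A connection on the trivial bundle with $\uu^\sigma$ abelian is gauge equivalent to $d/dx+\ad X$ with $X$ in the open fundamental alcove of $\ft$. This means that $[X,e_\alpha]=ia_\alpha e_\alpha$ with $0<a_\alpha<1$ for all positive roots $\alpha$. Then $H$ acts as $\sgn(n+a_\alpha)$ on $e^{inx}e_\alpha$ for every root $\alpha$, and as $\sgn n$ on $e^{inx}\ft$. The corresponding kernel is $\frac12(\cot\frac{x-y}2+\mathcal J)$, and $N_C=\ft$. This gives (i).

In Example \ref{ex:rat} the kernel $S$ is constant with abelian image, so it is conjugate to an element of $\Lambda^2\ft$. This gives (iii). The other two cases restate the theorem.
\end{proof}

\begin{remark}
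Adding a regular kernel does not change the residue. In case (iv) with $D\ne0$ the residue is a nonzero vector field with a zero of infinite order. So these structures are not twists of the zero structure or of those in (i)--(iii), and they are not analytic in any coordinate. The Taylor series of $\delta_{Y_D}f$ at each point $(x,x)$ with $x\in Z$ is zero. This is why they do not contradict the formal classification of \cite{MSZ,AMSZ}.
\end{remark}

\section{Remarks about groups}

Let $\mathcal G$ be a gauge group with Lie algebra $L$, and let $R$ be one of the kernels of Theorem \ref{thm:main}. By \eqref{eq:pole}, the formula
$$
\pi_R(g)(x,y)=R(x,y)-\Ad g(x)\,R(x,y)\,\Ad g(y)^{-1}
$$
defines a smooth cocycle $\pi_R:\mathcal G\to L\hot L$ whose derivative at the identity is $\delta_R$. Its right translate is a multiplicative bivector field, namely Sklyanin's quadratic bracket. The Jacobi identity holds at distinct points by \eqref{eq:cybe}, and everywhere by continuity. Thus every structure in our list integrates to all of $\mathcal G$, whether or not this group is connected or simply connected.

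We end by marking the limits of the result.
\begin{itemize}
\item Our bivectors take values in $L\hot L$, so that the Poisson bracket is defined on all smooth functions, including functions of $g(x)$. Brackets whose kernels are only distributions, such as the bracket of \cite{LW} imposed at each point separately, are not classified here.
\item Compactness of the fibres is used in an essential way. We make no claim for noncompact real forms or for structure groups with a centre of positive dimension.
\end{itemize}

\small
\begin{thebibliography}{99}

\bibitem{AB} Abedin, R., Burban, I. \textit{Algebraic geometry of Lie bialgebras defined by solutions of the classical Yang--Baxter equation}. Comm. Math. Phys. 387 (2021), 1051--1109.

\bibitem{AM} Abedin, R., Maximov, S. \textit{Classification of classical twists of the standard Lie bialgebra structure on a loop algebra}. J. Geom. Phys. 164 (2021), 104149.

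\bibitem{AMSZ} Abedin, R., Maximov, S., Stolin, A., Zelmanov, E. \textit{Topological Lie bialgebra structures and their classification over $\g[[x]]$}. arXiv:2203.01105.

\bibitem{BD} Belavin, A., Drinfeld, V. \textit{Solutions of the classical Yang--Baxter equation for simple Lie algebras}. Funct. Anal. Appl. 16 (1982), 159--180.

\bibitem{BM} Borel, A., Mostow, G. D. \textit{On semi-simple automorphisms of Lie algebras}. Ann. of Math. 61 (1955), 389--405.

\bibitem{CGR} Cahen, M., Gutt, S., Rawnsley, J. \textit{Some remarks on the classification of Poisson Lie groups}. Contemp. Math. 179 (1994), 1--16.

\bibitem{CP} Chari, V., Pressley, A. \textit{A Guide to Quantum Groups}. Cambridge University Press, 1994.

\bibitem{D1} Drinfeld, V. \textit{Quantum groups}. Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{D2} Drinfeld, V. \textit{On almost cocommutative Hopf algebras}. Leningrad Math. J. 1 (1990), 321--342.

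\bibitem{KS} Korobenko, L., Sawyer, E. \textit{Sum of squares I: scalar functions}. arXiv:2107.12840.

\bibitem{Ko} Kostant, B. \textit{Lie algebra cohomology and the generalized Borel--Weil theorem}. Ann. of Math. 74 (1961), 329--387.

\bibitem{LS} Levendorskii, S., Soibelman, Y. \textit{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}. Comm. Math. Phys. 139 (1991), 141--170.

\bibitem{LW} Lu, J.-H., Weinstein, A. \textit{Poisson Lie groups, dressing transformations, and Bruhat decompositions}. J. Differential Geom. 31 (1990), 501--526.

\bibitem{MSZ} Montaner, F., Stolin, A., Zelmanov, E. \textit{Classification of Lie bialgebras over current algebras}. Selecta Math. (N.S.) 16 (2010), 935--962.

\bibitem{P} Pickrell, D. \textit{Homogeneous Poisson structures on loop spaces of symmetric spaces}. SIGMA 4 (2008), 069.

\bibitem{Ra} Rahangdale, P. \textit{Drinfeld correspondence in infinite dimensions}. arXiv:2603.04634.

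\bibitem{STS} Semenov-Tian-Shansky, M. \textit{What is a classical $r$-matrix?} Funct. Anal. Appl. 17 (1983), 259--272.

\bibitem{Sk} Sklyanin, E. \textit{Some algebraic structures connected with the Yang--Baxter equation}. Funct. Anal. Appl. 16 (1982), 263--270.

\bibitem{St} Stein, E. \textit{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{WW} Whittaker, E., Watson, G. \textit{A Course of Modern Analysis}, 4th ed. Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
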